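# Product BMO under rotations: a short proof of the Bernicot–Zhai inequality, and its sharp form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernicot and Zhai bounded the product BMO norm of a rotated function by a large multiple of its product BMO norm plus a small multiple of a Sobolev norm. We prove their theorem in half a page with one telescoping sum. The proof also replaces their polynomial loss by a squared logarithm. A second elementary argument reduces the loss to a single logarithm. This is optimal for every rotation that does not preserve the pair of coordinate axes.

## 1. Introduction

### Definitions

A *dyadic grid* consists of partitions of $\mathbb R$ into intervals $[a,a+2^k)$, one partition for each $k\in\mathbb Z$, such that every interval is the union of two intervals of the next finer partition. As in [1], fix the standard grid and one of Mei's shifted grids [7], for example
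$$\big\{2^k\big([m,m+1)+(-1)^k/3\big):\ k,m\in\mathbb Z\big\}.$$
Choosing one of the two grids in each variable gives four *systems* $\mathcal R$ of *dyadic rectangles* $R=I\times J$. In each system the Haar functions
$$h_R(x,y)=h_I(x)h_J(y),\qquad h_I=|I|^{-1/2}\big(\mathbf 1_{I^{\rm left}}-\mathbf 1_{I^{\rm right}}\big),$$
are orthonormal. The product, or biparameter, BMO norm of $F\in L^2_{\rm loc}(\mathbb R^2)$ is given by
$$\|F\|_{\rm BMO}^2=\max_{\mathcal R}\ \sup_{\Omega}\ \frac1{|\Omega|}\sum_{R\in\mathcal R,\ R\subset\Omega}|\langle F,h_R\rangle|^2,$$
where $\Omega$ runs over the nonempty open sets of finite measure. This is the definition adopted in [1]. By [6] it gives the Chang–Fefferman space.

Throughout, $\phi=\phi^\theta$ is the rotation of $\mathbb R^2$ by the angle $\theta$, and
$$2<p<\infty,\qquad s>\frac2p,\qquad \delta=\min\Big(s-\frac2p,\ \frac1p\Big).$$
Put
$$[F]_\delta=\sup_{z\ne w}\frac{|F(z)-F(w)|}{|z-w|^\delta},\qquad \|F\|_X=\|F\|_p+[F]_\delta .$$
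The classical Morrey–Sobolev embedding [9, §2.7.1] says that every $F\in W^{s,p}(\mathbb R^2)$ has a continuous representative, and
$$\|F\|_\infty+\|F\|_X\le C_{s,p}\|F\|_{W^{s,p}}. \tag{1}$$
It holds whether $W^{s,p}$ denotes the Bessel potential space or the Sobolev–Slobodeckij space. We always use the continuous representative.

### The best previous result

Rotations do not preserve product BMO. The main theorem of [1] is the following substitute.

**Theorem (Bernicot–Zhai).** *For every $\gamma\in(0,\delta)$ there is a constant $C$ such that, for all $\epsilon\in(0,1)$ and all $F\in{\rm BMO}\cap W^{s,p}$,*
$$\|F\circ\phi\|_{\rm BMO}\le C\epsilon^{-1}(1+\log\epsilon^{-1})\|F\|_{\rm BMO}+C\epsilon^{\gamma/2}\|F\|_{W^{s,p}}. \tag{BZ}$$

As a consequence, they state the inequality
$$\|F\circ\phi\|_{\rm BMO}\le C\|F\|_{\rm BMO}^\alpha\|F\|_{W^{s,p}}^{1-\alpha} \tag{2}$$
for $0<\alpha\le\delta/(2+\delta)$. This range lies below $1/5$.

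To my knowledge, the proof in [1, §§5–7] is the only previous proof of (BZ). It uses Journé's lemma, the $L\log L$ bound for the strong maximal function, and a decomposition of rectangles by eccentricity. It then estimates the inner products of Haar functions with rotated Haar functions, counts intersecting rectangles, and sums over a table of cases.

### What is new

Our proof uses none of these tools. The observation behind it is that the right side of (BZ) already controls $\|F\|_\infty$, which is invariant under rotations.

**Theorem 1.** *For every $F\in W^{s,p}$ and every integer $N\ge1$,*
$$\|F\circ\phi\|_{\rm BMO}\le\|F\|_\infty\le 9N^2\|F\|_{\rm BMO}+3\cdot2^{-\delta N}\|F\|_X .$$

Section 2 contains the entire proof of Theorem 1 and of (BZ). It uses only Bessel's inequality, Hölder's inequality and (1).

Sections 3 and 4 are not needed for (BZ). They determine the true size of the loss.

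**Theorem 2.** *There is a constant $C$, depending only on the grids, such that for every rotation $\phi$, every $F\in W^{s,p}$ and every integer $N\ge1$,*
$$\|F\circ\phi\|_{\rm BMO}\le C\big(N\|F\|_{\rm BMO}+2^{-\delta N}\|F\|_X\big).$$
*Consequently (2) holds for every $\alpha\in(0,1)$.*

**Theorem 3.** *For $0<t\le1/2$, let $A_\theta(t)$ be the least $A\ge0$ such that*
$$\|F\circ\phi^\theta\|_{\rm BMO}\le A\|F\|_{\rm BMO}+t\|F\|_{W^{s,p}}\qquad\text{for all }F\in W^{s,p}.$$
*There are constants $c,C>0$, independent of $\theta$ and $t$, such that*
$$c\log(1/t)\le A_\theta(t)\le C\log(1/t).$$
*The upper bound holds for all $\theta$ and $t$. The lower bound holds for $\theta\notin\frac\pi2\mathbb Z$ and $t<t_0(\theta,s,p)$.*

For comparison, (BZ) gives $A_\theta(t)\le Ct^{-2/\gamma}\log(1/t)$, where $2/\gamma>4$.

### Sources of the ideas

Theorem 1 is a two-parameter version of the logarithmic inequality of Kozono and Taniuchi [5] for classical BMO, which descends from those of Brezis–Gallouet [2] and Brezis–Wainger [3]. Telescoping averages is a familiar way to prove the one-parameter inequality; see Dao and Nguyen [4]. Logarithmic bounds for the averages and partial averages of product BMO functions appear, in a local setting, in Pott and Sehba [8, §2]. The example in Section 4 is a quantitative variant of the tensor product example in [1, §3.2]. The contribution here is to show that these elementary ideas give (BZ) and its optimal form.

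## 2. The short proof

Two facts follow directly from the definition. First, Bessel's inequality applied to $G\mathbf 1_\Omega$ gives
$$\|G\|_{\rm BMO}\le\|G\|_\infty. \tag{3}$$
Second, let $R\in\mathcal R$ and take open rectangles $\Omega\supset R$ with $|\Omega|\to|R|$. This gives
$$|\langle F,h_R\rangle|^2\le\sum_{R'\in\mathcal R,\ R'\subset R}|\langle F,h_{R'}\rangle|^2\le|R|\,\|F\|_{\rm BMO}^2. \tag{4}$$

**Proof of Theorem 1.** The first inequality is (3) with $G=F\circ\phi$.

For the second, fix a point $(x,y)$. Let $I_j\ni x$ and $J_k\ni y$ be the standard dyadic intervals of lengths $2^j$ and $2^k$. Let $a_{j,k}$ be the average of $F$ over $I_j\times J_k$. Since $I_{j-1}$ is one half of $I_j$,
$$\frac{\mathbf 1_{I_{j-1}}}{|I_{j-1}|}-\frac{\mathbf 1_{I_j}}{|I_j|}=\pm\frac{h_{I_j}}{|I_j|^{1/2}}, \tag{5}$$
and likewise for $J_k$. Multiply the two identities, integrate against $F$, and use (4):
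$$|a_{j-1,k-1}-a_{j,k-1}-a_{j-1,k}+a_{j,k}|=\frac{|\langle F,h_{I_j\times J_k}\rangle|}{|I_j\times J_k|^{1/2}}\le\|F\|_{\rm BMO}.$$
The sum of these mixed differences over $-N<j,k\le2N$ telescopes in both indices. Hence
$$|a_{-N,-N}-a_{2N,-N}-a_{-N,2N}+a_{2N,2N}|\le9N^2\|F\|_{\rm BMO}.$$

The first of these four averages is over a square of side $2^{-N}$ containing $(x,y)$. It therefore differs from $F(x,y)$ by at most $2\cdot2^{-\delta N}[F]_\delta$. The other three are over rectangles of area at least $2^N$. By Hölder's inequality, each has modulus at most $2^{-N/p}\|F\|_p$. Thus
$$|F(x,y)|\le9N^2\|F\|_{\rm BMO}+2\cdot2^{-\delta N}[F]_\delta+3\cdot2^{-N/p}\|F\|_p .$$
Since $\delta\le1/p$, the theorem follows. ∎

**Proof of (BZ).** Take $N=\lceil\epsilon^{-1/2}\rceil$. Then $N^2\le4\epsilon^{-1}$ and $2^{-N}\le1/N\le\epsilon^{1/2}$. Theorem 1 and (1) give
$$\|F\circ\phi\|_{\rm BMO}\le36\,\epsilon^{-1}\|F\|_{\rm BMO}+3C_{s,p}\,\epsilon^{\delta/2}\|F\|_{W^{s,p}}.$$
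This implies (BZ) for every $\gamma\in(0,\delta]$, with a constant independent of $\gamma$ and of the rotation. ∎

## 3. One logarithm suffices

To save a logarithm, we pass through one-parameter BMO instead of $L^\infty$. For a set $E$ of finite positive measure in $\mathbb R$ or $\mathbb R^2$, let $G_E$ be the average of $G$ over $E$, and put
$$\operatorname{osc}_EG=\Big(\frac1{|E|}\int_E|G-G_E|^2\Big)^{1/2}=\min_{c}\Big(\frac1{|E|}\int_E|G-c|^2\Big)^{1/2}. \tag{6}$$
For a function $G$ on $\mathbb R^2$, let $\|G\|_*=\sup_Q\operatorname{osc}_QG$, where $Q$ runs over the *squares* in the four systems.

The first two lemmas are standard facts. We include their proofs.

**Lemma 4.** $\|G\|_{\rm BMO}\le\|G\|_*$.

*Proof.* Fix a system $\mathcal R$ and an open set $\Omega$ of finite measure. Let $Q_i$ be the maximal squares of $\mathcal R$ contained in $\Omega$. They are disjoint, and every square of $\mathcal R$ contained in $\Omega$ lies in one of them. Put
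$$G_0=\sum_i(G-G_{Q_i})\mathbf 1_{Q_i},\qquad\text{so that}\qquad\|G_0\|_2^2\le|\Omega|\,\|G\|_*^2.$$
Let $R=I\times J\in\mathcal R$ be contained in $\Omega$. Cut $R$ into squares of $\mathcal R$ of side $\min(|I|,|J|)$. On each of these squares, $h_R$ has integral zero and $G-G_0$ is constant. Hence $\langle G,h_R\rangle=\langle G_0,h_R\rangle$. Now apply Bessel's inequality to $G_0$. ∎

**Lemma 5.** $\|F\circ\phi\|_*\le C\|F\|_*$, *where $C$ depends only on the grids.*

*Proof.* Mei's grids have the following property [7]. There is a constant $\kappa$ such that every bounded interval $I$ lies in an interval of one of the two grids of length at most $\kappa|I|$.

For the example in Section 1 one can take $\kappa=6$. Indeed, choose $k$ with $2^k/6\le|I|<2^k/3$. The endpoints of the two partitions at scale $2^k$ are at least $2^k/3$ apart. So for one of the two partitions, $I$ contains no endpoint.

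Let $Q$ be a dyadic square. Apply the property to the two coordinate projections of $\phi(Q)$, and replace the shorter of the resulting intervals by its ancestor of the same length as the longer. We obtain a dyadic square $Q'\supset\phi(Q)$ with $|Q'|\le2\kappa^2|Q|$. By (6),
$$\operatorname{osc}_Q(F\circ\phi)=\operatorname{osc}_{\phi(Q)}F\le\sqrt2\,\kappa\operatorname{osc}_{Q'}F.\qquad∎$$

The next lemma repeats the argument of Section 2, but telescopes in only one variable at a time.

**Lemma 6.** *For $F\in W^{s,p}$ and every integer $N\ge1$,*
$$\|F\|_*\le(6N+1)\|F\|_{\rm BMO}+2\cdot2^{-\delta N}\|F\|_X .$$

*Proof.* Write $B=\|F\|_{\rm BMO}$, and let $Q=I\times J$ be a dyadic square of side $\ell$. We work in a system containing $Q$. If $\ell\le2^{-N}$, then $\operatorname{osc}_QF\le2\cdot2^{-\delta N}[F]_\delta$, which suffices.

Suppose that $\ell>2^{-N}$. Let $u(x)$ be the average of $F(x,\cdot)$ over $J$, and let $v(y)$ be the average of $F(\cdot,y)$ over $I$. The Haar expansion in $L^2(Q)$ reads
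$$F-F_Q=(u-u_I)+(v-v_J)+\sum_{R\subset Q}\langle F,h_R\rangle h_R .$$
By (4), it follows that
$$\operatorname{osc}_QF\le\operatorname{osc}_Iu+\operatorname{osc}_Jv+B. \tag{7}$$

Let $J^k$ be the dyadic ancestor of $J$ of length $2^k\ell$. Let $u_k(x)$ be the average of $F(x,\cdot)$ over $J^k$, so that $u_0=u$. As in (5),
$$u_{k-1}(x)-u_k(x)=\pm|J^k|^{-1/2}\int F(x,y)h_{J^k}(y)\,dy .$$
Parseval's identity on $I$, followed by (4) for the rectangle $I\times J^k$, gives
$$\big(\operatorname{osc}_I(u_{k-1}-u_k)\big)^2=\frac1{|I||J^k|}\sum_{I'\subset I}|\langle F,h_{I'\times J^k}\rangle|^2\le B^2 .$$
The rectangle $S=I\times J^{3N}$ has area $2^{3N}\ell^2\ge2^N$. Since $p>2$, Hölder's inequality gives
$$\operatorname{osc}_Iu_{3N}\le\Big(\frac1{|S|}\int_S|F|^2\Big)^{1/2}\le2^{-N/p}\|F\|_p .$$
Now $u=u_{3N}+\sum_{k=1}^{3N}(u_{k-1}-u_k)$, so
$$\operatorname{osc}_Iu\le3NB+2^{-N/p}\|F\|_p .$$
By symmetry, $\operatorname{osc}_Jv$ obeys the same bound. Insert both bounds in (7) and use $\delta\le1/p$. ∎

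**Proof of Theorem 2.** Lemmas 4 and 5 give
$$\|F\circ\phi\|_{\rm BMO}\le\|F\circ\phi\|_*\le C\|F\|_*,$$
and Lemma 6 then gives the stated inequality.

To deduce (2), let $F\neq0$ and write $B=\|F\|_{\rm BMO}$ and $M=\|F\|_{W^{s,p}}$. We have $B>0$, since otherwise Theorem 1 with $N\to\infty$ would give $F=0$. Taking $N=\lceil\delta^{-1}\log_2(2+M/B)\rceil$ and using (1), we obtain
$$\|F\circ\phi\|_{\rm BMO}\le CB\log(2+M/B),$$
where $C$ now depends also on $s$ and $p$. By (1) and (3), $M/B\ge C_{s,p}^{-1}$. Hence $\log(2+M/B)\le C_{\alpha,s,p}(M/B)^{1-\alpha}$ for every $\alpha\in(0,1)$, which proves (2). ∎

## 4. One logarithm is necessary

For a function $g$ on the line, put $\|g\|_{{\rm BMO}(\mathbb R)}=\sup_I\operatorname{osc}_Ig$, where $I$ runs over all bounded intervals. We need a simple case of the known estimate for tensor products.

**Lemma 7.** *If $F(x,y)=f(x)g(y)$, then $\|F\|_{\rm BMO}\le\|f\|_\infty\|g\|_{{\rm BMO}(\mathbb R)}$.*

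*Proof.* Fix a system and an open set $\Omega$ of finite measure. For almost every $x$, the slice $\Omega_x=\{y:(x,y)\in\Omega\}$ has finite measure. For such $x$, Parseval's identity on the maximal dyadic intervals in $\Omega_x$ gives
$$\sum_{J\subset\Omega_x}|\langle g,h_J\rangle|^2\le|\Omega_x|\,\|g\|_{{\rm BMO}(\mathbb R)}^2 .$$
For each dyadic $J$, let $U_J$ be the union of the dyadic $I$ with $I\times J\subset\Omega$. If $x\in U_J$, then $J\subset\Omega_x$. Applying Bessel's inequality to $f\mathbf 1_{U_J}$, we get
$$\begin{aligned}
\sum_{I\times J\subset\Omega}|\langle f,h_I\rangle|^2|\langle g,h_J\rangle|^2
&\le\|f\|_\infty^2\sum_J|U_J|\,|\langle g,h_J\rangle|^2\\
&\le\|f\|_\infty^2\int\sum_{J\subset\Omega_x}|\langle g,h_J\rangle|^2\,dx\\
&\le\|f\|_\infty^2\,\|g\|_{{\rm BMO}(\mathbb R)}^2\,|\Omega| .\qquad∎
\end{aligned}$$

**Proof of Theorem 3.** For the upper bound, apply Theorem 2 and (1) with the least integer $N\ge1$ such that $CC_{s,p}2^{-\delta N}\le t$. This $N$ is $O(\log(1/t))$.

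For the lower bound, fix $f\in C_c^\infty(\mathbb R)$ with $f(x)=x^2$ for $|x|\le2$. Fix also a smooth function $\eta$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $L\ge1$ define
$$g_L(y)=\eta\big(L^{-1}\log|y|\big),\qquad g_L(0)=1,\qquad F_L(x,y)=f(x)g_L(y).$$
Thus $g_L(y)=1$ for $|y|\le e^L$, and $g_L(y)=0$ for $|y|\ge e^{2L}$. We estimate the three norms in the definition of $A_\theta(t)$.

*The Sobolev norm.* Each derivative of $F_L$ is bounded uniformly in $L$ and is supported in a set of measure $O(e^{2L})$. Comparing with $W^{m,p}$ for an integer $m>s$, we get
$$\|F_L\|_{W^{s,p}}\le C_1e^{2L/p}\le C_1e^L,\qquad C_1=C_1(s,p). \tag{8}$$

*The BMO norm.* The function $\log|y|$ belongs to ${\rm BMO}(\mathbb R)$. By (6), $\operatorname{osc}_Ig_L\le L^{-1}\|\eta'\|_\infty\operatorname{osc}_I\log|\cdot|$ for every interval $I$. Lemma 7 therefore gives an absolute constant $C_2$ with
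$$\|F_L\|_{\rm BMO}\le C_2/L. \tag{9}$$

*The BMO norm after rotation.* Let $\theta\notin\frac\pi2\mathbb Z$. Choose powers of two $a$ and $b$ with
$$\tfrac12<a|\cos\theta|\le1,\qquad\tfrac12<b|\sin\theta|\le1,$$
and let $R=[0,a)\times[0,b)$. Suppose that $e^L\ge a+b$. On $R$, the first coordinate of $\phi^\theta(x,y)$ has modulus at most $2$, and the second has modulus at most $e^L$. Hence
$$F_L\circ\phi^\theta(x,y)=(x\cos\theta-y\sin\theta)^2\qquad\text{on }R.$$
Functions of one variable are orthogonal to $h_R$, so only the cross term contributes to the Haar coefficient. Since $\int x\,h_{[0,a)}(x)\,dx=-a^{3/2}/4$, inequality (4) gives
$$\|F_L\circ\phi^\theta\|_{\rm BMO}\ge\frac{|\langle F_L\circ\phi^\theta,h_R\rangle|}{|R|^{1/2}}=\frac{ab\,|\sin\theta\cos\theta|}{8}\ge\frac1{32}. \tag{10}$$

Now take $L=\frac12\log(1/t)$, with $t$ so small that $L\ge1$, $e^L\ge a+b$ and $C_1t^{1/2}\le1/64$. By (8), (9) and (10),
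$$\frac1{32}\le\frac{C_2A_\theta(t)}{L}+\frac1{64}.$$
Therefore $A_\theta(t)\ge(128C_2)^{-1}\log(1/t)$. ∎
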